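# On the spectral stability of steady gravity waves over a periodic bottom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady periodic irrotational gravity waves on a stream over a periodic bottom, without surface tension. The linearized operator has infinitely many spectral crossings of opposite Krein signature, and each of them can produce an isola of unstable spectrum. We prove that non-flat spectrally stable waves nevertheless exist: the harmonics of the bottom can be tuned so that all the isolas close at once. We also show that such waves are exceptional. Every small non-flat wave is unstable if the stream is supercritical or the period is shorter than the stationary wavelength. For periods between one and three halves of that wavelength, small stable waves can occur only near the zeros of an explicit index function.

## 1. Introduction

We consider the plane irrotational motion of an ideal fluid under gravity, between a fixed periodic bottom and a free surface. The velocity potential solves
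$$
\begin{cases}
\Delta\phi=0&\text{in the fluid},\\
\partial_n\phi=0&\text{on the bottom},\\
\partial_n\phi=V_n,\quad \partial_t\phi+\frac12|\nabla\phi|^2+gy=\text{const}&\text{on the surface},
\end{cases}\tag{1.1}
$$
where $V_n$ is the normal velocity of the surface. The known results on steady periodic solutions, recalled in Section 1.2, point to instability. We answer a question which, to our knowledge, has remained open: *can a steady periodic solution of (1.1) with a non-flat surface be spectrally stable?*

Take a steady periodic flow without stagnation points. We choose units in which the potential increases by $2\pi$ over one period, and in which the cube of the surface speed has mean one with respect to the potential. Let $h$ be the flux and $\alpha$ the gravity in these units. For a uniform stream of speed $c$ and depth $d$, regarded as having period $2\pi/k_b$, they are
$$h=k_bd,\qquad \alpha=g/(k_bc^2).$$

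The flow is described by the inverse $Z(\zeta)$ of its complex potential. This is a conformal map of the strip $-h<\operatorname{Im}\zeta<0$, smooth up to the real axis, with $2\pi$-periodic derivative. It satisfies
$$|Z'(x)|^{-2}+2\alpha\operatorname{Im}Z(x)=\text{const},\qquad x\in\mathbb R.\tag{1.2}$$
The bottom is the image of $\operatorname{Im}\zeta=-h$. On the real axis, write $Z'=\sqrt J e^{i\theta}$ and
$$w=\tfrac13(1-J^{-3/2}).$$
Then $w$ has mean zero, and (1.2) is equivalent to $\sin\theta=w'/\alpha$. A nearly uniform flow is therefore determined by $(h,\alpha,w)$.

Let $\eta$ be a normal displacement of the surface, and $v$ the trace on the steady surface of the perturbation of the potential. With $D=-i\partial_x$, the linearization of (1.1) is
$$
\sqrt J\,\eta_t+(\eta/\sqrt J)_x=D\tanh(hD)v,\qquad
v_t+J^{-1}v_x+(\alpha\cos\theta+J^{-3/2}\theta')\eta=0 .
$$
Setting $u=\alpha\eta/\sqrt J$ gives
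$$
\partial_t\binom uv=L\binom uv,\qquad
L=\frac1J\begin{pmatrix}-\partial_x&\Omega(D)^2\\-a&-\partial_x\end{pmatrix},\tag{1.3}
$$
where
$$
\Omega(k)=\sqrt{\alpha k\tanh(hk)},\qquad J=(1-3w)^{-2/3},\qquad a=J^{3/2}\cos\theta+\theta'/\alpha .
$$
This system is Hamiltonian in $(Ju,v)$. We call the flow *spectrally stable* if the spectrum of $L$ on $L^2(\mathbb R)\times H^{1/2}(\mathbb R)$ lies on the imaginary axis.

Our main theorem answers the question affirmatively.

**Theorem 1.1.** *There is $h_0>0$ with the following property. For every $h\ge h_0$ and every sufficiently small $\varepsilon>0$, there exist $\alpha\in(\frac54,\frac{13}9)$ and a spectrally stable steady flow with parameters $(h,\alpha)$ such that*
$$Z'(\zeta)=1+2\varepsilon\big(\cos\zeta-i\alpha^{-1}\sin\zeta\big)+O(\varepsilon^{7/4})\tag{1.4}$$
*uniformly in the strip. Its surface and its bottom are non-flat, symmetric, real-analytic graphs.*

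The location of these flows is governed by an index function. Let $\kappa$ be the stationary wave number, that is, the positive root of $\Omega(k)=k$ if $\alpha h>1$. Put $\kappa=0$ otherwise. We work in the regions
$$
\mathrm I=\{\kappa<1\}=\{\alpha<\coth h\},\qquad
\mathrm{II}=\{1<\kappa<\tfrac32\}=\{\coth h<\alpha<\tfrac32\coth\tfrac{3h}2\}.
$$
Region I contains all critical and supercritical streams.

For each integer $p>\kappa$, the equation
$$\Omega(k+p)+\Omega(k)=p\tag{1.5}$$
has exactly one positive root, which we call the *outer crossing of order $p$*. In region II, the equation with $p=2$ also has one root in $(-1,0)$, the *inner crossing* (Lemma 2.2). For each of these roots $k$, set
$$
k_2=k,\quad k_1=k+p,\quad \omega_1=\Omega(k_1),\quad\omega_2=-\Omega(k_2),\quad \sigma=k_1-\omega_1=k_2-\omega_2,
$$
$$\Gamma=2\sigma(\omega_1+\omega_2)+(3-p^2/\alpha^2)\,\omega_1\omega_2.\tag{1.6}$$
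When $p=2$, set also
$$
\omega_0=\omega_2+1,\quad a_1=3-\alpha^{-2},\quad a_2=9+\tfrac12\alpha^{-2},\quad M_j=2\sigma(\omega_0+\omega_j)+a_1\omega_0\omega_j,
$$
$$
\Lambda=(a_2-a_1^2)\,\omega_1\omega_2+(10-4a_1)\sigma\omega_0-4\sigma^2+\frac{M_1M_2}{\omega_0^2-\Omega(k_2+1)^2}.\tag{1.7}
$$
We write $\Gamma_p,\Lambda_2$ for the outer crossings and $\Gamma_{\rm in},\Lambda_{\rm in}$ for the inner one. We shall see that $\Gamma_p>0$ and that the denominator in (1.7) does not vanish. On region II, the index function is
$$\mathcal C(h,\alpha)=\Lambda_{\rm in}-\Gamma_{\rm in}\Lambda_2/\Gamma_2.\tag{1.8}$$

**Theorem 1.2.**

1. *Let $\mathcal K$ be a compact subset of $\mathrm I\cup\{(h,\alpha)\in\mathrm{II}:\mathcal C(h,\alpha)\ne0\}$. There is $\delta>0$ such that every steady flow with $(h,\alpha)\in\mathcal K$ and $0<\sup|Z'-1|\le\delta$ is spectrally unstable.*
2. *Suppose that $\{h\}\times[\alpha_-,\alpha_+]\subset\mathrm{II}$, that $[\alpha_-,\alpha_+]$ contains no integer, and that $\mathcal C(h,\alpha_-)\,\mathcal C(h,\alpha_+)<0$. Then, for every sufficiently small $\varepsilon>0$, there is a spectrally stable flow as in Theorem 1.1, with $\alpha\in(\alpha_-,\alpha_+)$ and $\mathcal C(h,\alpha)=O(\varepsilon^{3/4})$.*

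Part (1) assumes no symmetry of the bottom. We do not treat $\kappa=1$ or $\kappa\ge\frac32$, and we make no claim about nonlinear stability.

### 1.1. On the sign of the index function

Appendix B evaluates the limit $\mathcal C_\infty(\alpha)$ of the index as $h\to\infty$. At $\alpha=\frac54$ and $\alpha=\frac{13}9$ this involves only rational arithmetic, and gives
$$\mathcal C_\infty(\tfrac54)=-0.285\ldots,\qquad \mathcal C_\infty(\tfrac{13}9)=0.026\ldots.\tag{1.9}$$
For large $h$ we have $\{h\}\times[\frac54,\frac{13}9]\subset\mathrm{II}$. Hence Theorem 1.1 follows from Theorem 1.2(2).

### 1.2. Background on the stability of periodic gravity waves

Over a flat bottom, the modulational instability of small Stokes waves was proved by Bridges and Mielke [3], and in deep water by Nguyen and Strauss [11]. MacKay and Saffman [10] related instabilities away from the origin to crossings of opposite Krein signature. The resulting isolas were computed by Deconinck and Oliveras [6]. The first isola was obtained rigorously by Hur and Yang [8], and arbitrarily many by Berti, Corsi, Maspero and Ventura [2].

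Recently, Rodrigues, Sun and Yang [16] proved that generic finite-depth Stokes waves of any amplitude have infinitely many isolas, and they expect that no non-trivial Stokes wave is stable. Nonlinear instability is deduced in [15].

Steady waves over a periodic bottom are constructed, for instance, in [4]. Their instability has been studied by formal resonance calculations since Yih [18]; see also [1, 14]. The mechanism is that the bottom couples two waves of opposite energy. In region I, Theorem 1.2(1) establishes this instability for all nearly uniform flows, whatever the shape of the bottom. Theorem 1.1 shows that the conclusion fails for longer periods. For a fluid at rest the problem is self-adjoint, and its Bloch theory is developed in [5].

### 1.3. Strategy of the proof

We use two known facts about crossings. Those with a single Krein signature produce no instability. At those with opposite signatures, one adjusts the Floquet exponent so that the diagonal entries of a $2\times2$ matrix agree, and instability is then decided by the off-diagonal entry. Both are used by Sun and Wahlén [17] for capillary-gravity waves, the second following [12]. Sharp indices of this kind also appear in [16].

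We must therefore make infinitely many off-diagonal entries vanish exactly. The entry at the outer crossing of order $p$ is $-\Gamma_p\hat w_p$ to first order, so it can be cancelled with the $p$-th harmonic. In region I this uses up all the harmonics. In region II the first harmonic stays free, and the single inner crossing is cancelled by varying $\alpha$.

The difficulty lies at large $p$. As in John's inverse method [9], we prescribe the surface and continue the flow analytically down to the bottom. This requires exponential decay of the harmonics, so we need more than the algebraic accuracy of the high-frequency reduction in [16]. We show that the entry of order $p$ agrees, up to $O(e^{-cp^2})$, with the entry that governs the $p$-th gap of a Hill operator. We then take the Hill potential as the unknown in a fixed point argument. The Lyapunov–Schmidt description of Hill gaps, and its use in constructing finite-gap potentials, are known; see [7, 13].

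**Notation.** We write $e_j=e^{ijx}$, and $\|\cdot\|$ for the normalized $L^2$ norm on $\mathbb T=\mathbb R/2\pi\mathbb Z$. The mean of $f$ is $\langle f\rangle$. The norms
$$|f|_{\rho,j}=\sum_n(1+|n|)^je^{\rho|n|}|\hat f_n|$$
define Banach algebras.

In Sections 2–4, $(h,\alpha)$ lies in a compact set $\mathcal K\subset\mathrm I\cup\mathrm{II}$ and $\rho>0$ is fixed. The function $w$ is real, has mean zero, and satisfies
$$|w|_{\rho,4}\le\delta_0,\qquad |w|_{0,4}\le\varepsilon,\tag{1.10}$$
with $\delta_0$ and $\varepsilon$ small. Constants depend only on $\mathcal K$ and $\rho$.

## 2. Spectral preliminaries

### 2.1. Bloch decomposition

By Floquet–Bloch theory, the spectrum of $L$ is the union over $\xi\in\mathbb R$ of the eigenvalues of the periodic operators obtained by replacing $D$ with $D+\xi$. Write the eigenvalue as $-i\sigma$ and eliminate $u$. This gives $T(\sigma,\xi)v=0$, where
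$$
T(\sigma,\xi)=Pa^{-1}P-\Omega(D+\xi)^2:H^2(\mathbb T)\to L^2(\mathbb T),\qquad P=D+\xi-\sigma J.
$$
We call $(\sigma,\xi)\in\mathbb C\times\mathbb R$ a *root* if this operator has a kernel. It is *non-real* if $\operatorname{Im}\sigma\neq0$.

The operator is Fredholm of index zero, and $T(\sigma,\xi)^*=T(\bar\sigma,\xi)$. The set of roots is invariant under
$$\xi\mapsto\xi+1,\qquad \sigma\mapsto\bar\sigma,\qquad(\sigma,\xi)\mapsto(-\bar\sigma,-\xi).$$
Thus stability means that there is no non-real root with $\operatorname{Re}\sigma\ge0$.

**Lemma 2.1.** *There is $K\ge1$ such that every root satisfies $|\operatorname{Im}\sigma|\le K$. At a non-real root, every $v\in\ker T$ satisfies*
$$\operatorname{Re}\int_{\mathbb T}\frac Ja\,(Pv)\,\bar v\,dx=0.\tag{2.1}$$

*Proof.* The imaginary part of $\int(Tv)\bar v$ is $-2\operatorname{Im}\sigma$ times the left side of (2.1). This proves the second claim.

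For the first, let $(u,v)$ be an eigenvector, and write $\partial=\partial_x+i\xi$ and $\Omega=\Omega(D+\xi)$. With $\mathcal E=(au,u)+((1+\Omega^2)v,v)$, system (1.3) gives
$$
(\operatorname{Im}\sigma)\,\mathcal E=-\operatorname{Re}\big[(aJ^{-1}\partial u,u)+(J^{-1}(au+\partial v),v)+(J^{-1}\partial v,\Omega^2v)\big].
$$
The first two terms are $O(\mathcal E)$ after integration by parts. The real part of the third has a Fourier kernel bounded by
$$
|\widehat{J^{-1}}(k-k')|\,|k'\Omega(k)^2-k\Omega(k')^2|\le C|\widehat{J^{-1}}(k-k')|\,|k-k'|\,|kk'|^{1/2},
$$
because $\Omega^2$ is Lipschitz and vanishes at $0$. So it is also $O(\mathcal E)$. ∎

The left side of (2.1) is the Krein form.

### 2.2. Study of the uniform stream

For $w=0$, the operator $T^0$ acts on $e_j$ as multiplication by $t(j+\xi,\sigma)$, where
$$t(k,\sigma)=(k-\sigma)^2-\Omega(k)^2.$$
For $|\operatorname{Im}k|\le\pi/(4h)$ we have $|k|^2\le C(|t(k,\sigma)|+1+|\sigma|^2)$. Hence
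$$
\|(T-T^0)v\|\le C\varepsilon(1+|\sigma|^2)\big(\|T^0v\|+\|v\|\big),\qquad |\operatorname{Im}\xi|\le\pi/(4h).\tag{2.2}
$$

The Krein signature of a real zero $k\ne0$ of $t(\cdot,\sigma)$ is the sign of $k-\sigma$. From now on, a *crossing of order $p$* is a pair of zeros $k_1,k_2$, of positive and negative signature respectively, with $k_1-k_2=p\in\mathbb Z$. Then $k_2$ solves (1.5). We place the crossing at $\xi=k_1$, so that its modes are $e_0$ and $e_{-p}$.

**Lemma 2.2 (Crossings).**

1. *For each integer $p>\kappa$ there is exactly one crossing of order $p$ with $k_2>0$. In region II, the only other crossing with $\sigma\ge0$ is the inner one.*
2. *At these crossings, $\sigma>0$ and $\Omega'(k_1)+\Omega'(k_2)\ne0$. Moreover $t(k,\sigma)\ne0$ for all $k\in(k_1+\mathbb Z)\setminus\{k_1,k_2\}$.*
3. *$\Gamma_p\ge c>0$ for all $p>\kappa$.*

*Proof.* On $[0,\infty)$, the function $\Omega$ is the geometric mean of $\alpha k$ and $\tanh(hk)$. It is therefore increasing and strictly concave, and $\Omega(k)<k$ exactly when $k>\kappa$.

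(1) If $\sigma\ge0$, then $k_1>0$, so $k_2>-p$. On $[0,\infty)$, the left side of (1.5) increases from $\Omega(p)$ to infinity. On $[-p,0]$ it is strictly concave and symmetric, with end values $\Omega(p)$ and maximum $2\Omega(p/2)$.

There is thus one positive root if and only if $p>\kappa$, and there are roots in $(-p,0)$ if and only if $\kappa<p\le2\kappa$. In region II the latter means $p=2$. The two negative roots are then symmetric about $-1$ and have opposite values of $\sigma$. The one in $(-1,0)$ has $\sigma=\Omega(k_2)-|k_2|>0$.

(2) The first two claims follow from this description. Suppose that $k_3\in k_1+\mathbb Z$ is a third zero. The function $k-\Omega(k)$ takes each positive value only once, so $k_3$ has negative signature. Thus $(k_1,k_3)$ is a crossing of some order $p'\ne p$.

Since $k+\Omega(k)$ is injective for $k>0$, the smaller of $k_2,k_3$ is negative. It follows that both $p$ and $p'$ lie in $(\kappa,2\kappa]$. In $\mathrm I\cup\mathrm{II}$ this interval contains at most one integer, a contradiction.

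(3) Write $\Omega_j=\Omega(k_j)$. Formula (1.6) can be rewritten as
$$\Gamma_p=\Omega_1\Omega_2\Big[1+\frac{p^2}{\alpha^2}-2\Big(\frac{k_1}{\Omega_1}-\frac{k_2}{\Omega_2}\Big)\Big].$$
The function
$$\frac k{\Omega(k)}-\frac{\Omega(k)}\alpha=e^{-hk}\Big(\frac{2k}{\alpha\sinh 2hk}\Big)^{1/2}$$
decreases for $k>0$. Therefore $k_1/\Omega_1-k_2/\Omega_2\le(p-2\Omega_2)/\alpha$, and
$$\Gamma_p\ge\Omega_1\Omega_2\big[(p/\alpha-1)^2+4\Omega_2/\alpha\big]\ge4\Omega_2^3/\alpha .$$
Finally, subadditivity of $\Omega$ gives $2\Omega_2\ge p-\Omega(p)\ge c$. ∎

### 2.3. Reduction near a crossing

Let $H=H_0+B$, where $H_0e_j=d_je_j$ and
$$\|B\psi\|\le\delta\big(\|H_0\psi\|+\|\psi\|\big).\tag{2.3}$$
Let $\Pi$ project onto one or two Fourier modes, and put $\Pi^\perp=1-\Pi$. Suppose that $|d_j|\le C$ on these modes and $|d_j|\ge c$ on all the others.

For small $\delta$, the operator $\Pi^\perp H\Pi^\perp$ is invertible by a Neumann series. Then $H$ has a kernel if and only if the Schur complement
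$$S=\Pi H_0\Pi+\Pi B\Pi-\Pi B(\Pi^\perp H\Pi^\perp)^{-1}\Pi^\perp B\Pi\tag{2.4}$$
is singular. The last term is $O(\delta^2)$, and replacing $H$ by $H_0$ in it changes it by $O(\delta^3)$. The matrix $S$ is holomorphic in any parameter in which $H$ is, and it is Hermitian when $H$ is symmetric.

**Lemma 2.3.** *Let*
$$S(X,Y)=\operatorname{diag}(X-Y,\,-X-Y)+F(X,Y)$$
*be holomorphic near the polydisc $|X|,|Y|\le r$ and Hermitian at real points. Suppose that, on the polydisc, all entries satisfy*
$$|F_{ij}(0,0)|\le r/100,\qquad|\partial_XF_{ij}|+|\partial_YF_{ij}|\le1/100.$$
*Then $S_{11}$ and $S_{22}$ have a unique common real zero $(X_0,Y_0)$. Put $b=S_{12}(X_0,Y_0)$.*

1. *If $b\ne0$, then $\det S(\cdot,Y_0)$ has a non-real zero.*
2. *If $b=0$, then for each real $|Y|\le r/2$, all zeros of $\det S(\cdot,Y)$ in $|X|<r$ are real.*

*Proof.* The point $(X_0,Y_0)$ is the fixed point of the contraction $\frac12(F_{22}-F_{11},\,F_{11}+F_{22})$. Its coordinates are at most $r/50$ in modulus. For real $|Y|\le r/2$, Rouché's theorem applied to $Y^2-X^2$ shows that $\det S(\cdot,Y)$ has exactly two zeros in $|X|<r$. Also $\det S(\pm r,Y)<0$.

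On the real segment $Y=Y_0$, the entry $S_{11}$ increases strictly and $S_{22}$ decreases strictly. Their product is thus negative except at $X_0$. If $b\ne0$, the determinant is negative on the whole segment, which proves (1).

Let $b=0$. For $Y=Y_0$, the point $X_0$ is a double zero. For $Y\ne Y_0$, the entries of $S(X_0,Y)/(Y_0-Y)$ are within $1/100$ of those of the identity. Hence $\det S(X_0,Y)>0$, and there is a real zero on each side of $X_0$. ∎

Below, $(X,Y)$ will be real affine coordinates on the $(\sigma,\xi)$ plane, with $Y$ depending on $\xi$ alone. We call the polydisc a *window*, the polydisc of radius $r/2$ a *half window*, and $b$ the *coupling*. A non-zero coupling gives instability. A zero coupling excludes non-real roots from the half window.

## 3. The spectrum with large imaginary part

### 3.1. Conjugation to a Hill operator

Write
$$T=Pa^{-1}P-\alpha(D+\xi)+R(D+\xi),\qquad R(k)=\alpha k(1-\tanh hk).$$
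The first two terms form a differential operator, while
$$|R(k)|\le C|k|\min(1,e^{-2h\operatorname{Re}k}),\qquad|\operatorname{Im}k|\le\pi/(4h).\tag{3.1}$$

Define the Liouville variable $s$ and the potential $V$ by
$$
\ell=\langle\sqrt{aJ}\rangle,\qquad s(x)=\frac1\ell\int_0^x\sqrt{aJ},\qquad m=\Big(\frac aJ\Big)^{1/4},\qquad
V=m\,\partial_s^2(m^{-1})-\frac{\alpha^2\ell^2m^4}4 .
$$
We regard $V$ as a $2\pi$-periodic function of $s$, and write $V=V_0+Q$ with $V_0$ constant and $Q$ of mean zero. We call $Q$ the *Hill potential* of the flow. It is independent of $(\sigma,\xi)$, and $\sup|Q|\le C\varepsilon$.

Next, set
$$\nu=\xi-\sigma\langle J\rangle-\tfrac\alpha2\langle a\rangle,\qquad E=\alpha\ell^2\sigma-V_0,$$
$$\Phi(x)=\sigma\int_0^x(J-\langle J\rangle)+\frac\alpha2\int_0^x(a-\langle a\rangle)+\nu\,(s(x)-x).$$
The function $\Phi$ is periodic, and $\Phi'+\xi-\sigma J=\nu s'+\alpha a/2$. Let
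$$U\psi=me^{i\Phi}\,\psi\circ s,\qquad U^\sharp v=(me^{-i\Phi}v/s')\circ s^{-1}.$$
These operators are invertible and holomorphic in $(\sigma,\xi)$, and $U^\sharp=U^*$ at real points. They satisfy
$$
\ell\,U^\sharp TU=H_0+Q+\mathcal R,\qquad H_0=(D+\nu)^2-E,\qquad\mathcal R=\ell\,U^\sharp R(D+\xi)U.\tag{3.2}
$$

To verify (3.2), first conjugate by a phase with derivative $\sigma J+\alpha a/2-\xi$. The differential part of $T$ becomes
$$
(D+\tfrac{\alpha a}2)a^{-1}(D+\tfrac{\alpha a}2)-\alpha(D+\sigma J+\tfrac{\alpha a}2)=Da^{-1}D-\tfrac{\alpha^2a}4-\alpha\sigma J.
$$
This operator sends $m\,y\circ s$ to $\frac{s'}{\ell m}(-y''+Vy-\alpha\ell^2\sigma y)\circ s$. Taking $y=e^{i\nu s}\psi$ gives (3.2).

We work in the domain
$$N:=\operatorname{Re}\sigma\ge N_0,\qquad|\operatorname{Im}\sigma|\le K,\qquad|\operatorname{Im}\xi|\le\pi/(4h),\qquad|\nu|\le N^{2/3}.\tag{3.3}$$

**Lemma 3.1.** *If $N_0$ is large and $\delta_0$ is small, then on (3.3)*
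$$
\|\mathcal R\psi\|\le Ce^{-cN}\|\psi\|+C\|D\psi_>\|\le\frac{C'}N\big(\|H_0\psi\|+\|\psi\|\big),
$$
*where $\psi_>$ is the part of $\psi$ with frequencies $|j|>N/10$.*

*Proof.* On the real axis, $\operatorname{Im}\Phi$ is bounded and $|\Phi'|\le CN$. In particular, $U$ and $U^\sharp$ are uniformly bounded on $L^2$. Also $3N/4\le\operatorname{Re}\xi\le2N$.

Let $|j|\le N/10$. The periodic function $Ue_j=me^{i(\Phi+js)}$ extends holomorphically to $|\operatorname{Im}x|<\rho$, where it is bounded by
$$Ce^{C\delta_0N+\rho N/10}\le Ce^{\rho N/5}.$$
Its $n$-th Fourier coefficient is therefore $O(e^{\rho N/5-\rho|n|})$. By (3.1), we have $|R(n+\xi)|\le Ce^{-hN/4}$ for $n\ge-N/2$, and $|R(n+\xi)|\le C|n|$ for $n<-N/2$. Hence $\|\mathcal Re_j\|\le Ce^{-cN}$. Summing over these $j$, with a smaller $c$, gives the first term.

For the remaining frequencies, (3.1) gives
$$\|\mathcal R\psi_>\|\le C(\|D\psi_>\|+N\|\psi_>\|)\le C\|D\psi_>\|.$$
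The last inequality of the lemma follows from $|(j+\nu)^2-E|\ge j^2/2$ for $|j|>N/10$. ∎

### 3.2. Localization of the non-real roots

We use two representations of $T$ in the form $H_0+B$.

- **(A)** The representation (3.2), adapted to the flow, with $B=Q+\mathcal R$.
- **(F)** The operator $T$ itself, with $\nu,E,H_0$ computed for the flat flow $w=0$, and $B=R(D+\xi)+T-T^0$. Here we require $N\le\varepsilon^{-1/3}$.

By Lemma 3.1 and (2.2), both satisfy (2.3) on (3.3), with $\delta=C(N_0^{-1}+\varepsilon^{1/3})$.

In either representation let $\mu=\alpha\ell^2/\langle J\rangle$, so that $\mu=\alpha$ in (F). Define the window $W_p$ by
$$\nu=\frac p2+\frac Xp,\qquad E=\frac{p^2}4+Y-\frac{\mu X}p,\qquad|X|,|Y|\le r.$$
Since $E+\mu\nu$ is independent of $\sigma$, the coordinate $Y$ depends on $\xi$ alone. We fix $r\le1$ so small that, for large $p$, the polydisc of radius $2r$ lies in (3.3). There $N$ is comparable to $p^2$.

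**Proposition 3.2.** *There are $p_0$ and $N_1$ such that the following holds for small $\varepsilon$, in both representations.*

1. *For $p\ge p_0$, with $p\le\varepsilon^{-1/8}$ in case (F), the Schur complement on $(e_0,e_{-p})$ satisfies the hypotheses of Lemma 2.3 in $W_p$.*
2. *Consider a non-real root with $\operatorname{Re}\sigma\ge N_1$, and with $\operatorname{Re}\sigma\le\varepsilon^{-1/3}$ in case (F). After an integer shift of $\xi$, it lies in the half window of some $W_p$ with $p\ge p_0$.*

*Proof.* (1) On the polydisc of radius $2r$,
$$d_j=(j+\nu)^2-E=j(j+p)+\frac{2j+p}pX-Y+O(1/p).$$
For large $p$ and $j\notin\{0,-p\}$, this gives $|d_j|\ge\frac12|j(j+p)|\ge1$. By (2.4),
$$S=\operatorname{diag}(X-Y,-X-Y)+O(\delta+1/p).$$
Cauchy's estimates give the claim once $N_0$ and $p_0$ are large and $\varepsilon$ is small.

(2) By Lemma 2.1, we may shift $\xi$ so that (3.3) holds. Let $(H_0+B)\psi=0$ with $\|\psi\|=1$. Then $\|H_0\psi\|\le2\delta$.

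In case (A) we have
$$PU\psi=e^{i\Phi}\big[ms'\,((D+\nu)\psi)\circ s+(\tfrac\alpha2am+Dm)\,\psi\circ s\big].$$
In case (F), the difference $P-(D+\nu)=\alpha/2-\sigma(J-1)$ is bounded. In both cases, (2.1) yields
$$\Big|\operatorname{Re}\int\chi\,((D+\nu)\psi)\,\bar\psi\Big|\le C\tag{3.4}$$
for some weight $\chi$ with $c\le\chi\le C$.

Let $\mathcal J=\{j:|d_j|\le\sqrt\delta\}$. Each $j\in\mathcal J$ satisfies $j+\nu=\pm\sqrt E+O(\sqrt{\delta/N})$, so there is at most one index for each sign. For $j\notin\mathcal J$ we have $|j+\nu|\le C\sqrt{N/\delta}\,|d_j|$. Hence the part $\psi^\perp$ of $\psi$ supported off $\mathcal J$ satisfies
$$\|\psi^\perp\|\le2\sqrt\delta,\qquad\|(D+\nu)\psi^\perp\|\le C\sqrt{\delta N}.$$

In particular $\mathcal J$ is not empty. If it had one element, the left side of (3.4) would be at least $(c-C\sqrt\delta)\sqrt N$. This is impossible for small $\delta$ and large $N$.

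So both signs occur. After a further shift, $\mathcal J=\{0,-p\}$ with $p>0$. Then $\nu$ and $\sqrt E$ are both $p/2+O(\sqrt\delta/p)$, which means $X,Y=O(\sqrt\delta)$. Taking $N_1$ large ensures $p\ge p_0$. ∎

### 3.3. The coupling at high order

For $p\ge p_0$, denote the coupling in $W_p$ by $\tilde b_p$ in case (A) and by $b_p$ in case (F). Put
$$\varpi_n=(1+|n|)^{-2}e^{-(\rho+1)|n|},\qquad |Q|_*=\sup_n|\hat Q_n|/\varpi_n .$$
The weight satisfies $\varpi*\varpi\le C\varpi$.

**Proposition 3.3.** *If $|Q|_*$ is small, then*
$$|\tilde b_p-\hat Q_p|\le C|Q|_*^2\,\varpi_p+Ce^{-cp^2}\qquad(p\ge p_0).$$

*Proof.* Let $S^Q$ be the Schur complement of $H_0+Q$. For $j\in\{0,-p\}$, set
$$\psi_j=e_j-\big(\Pi^\perp(H_0+Q)\Pi^\perp\big)^{-1}\Pi^\perp Qe_j,$$
so that $(H_0+Q)\psi_j=S^Qe_j$.

Expand the inverse in a Neumann series. All denominators satisfy $|d_n|\ge1$, so each term is dominated by a convolution power of $|\hat Q|$. Throughout $W_p$ we obtain
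$$|S^Q_{12}-\hat Q_p|\le C|Q|_*^2\varpi_p,\qquad|\hat\psi_j(n)|\le C\varpi_{n-j}.$$
Since $N$ is comparable to $p^2$, the second bound and Lemma 3.1 give $\|\mathcal R\psi_j\|\le Ce^{-cp^2}$.

For $H=H_0+B$ with $B=Q+\mathcal R$, we have $H\psi_j=S^Qe_j+\mathcal R\psi_j$ and $\Pi\psi_j=e_j$. Therefore
$$
(S-S^Q)e_j=\Pi\mathcal R\psi_j-\Pi B(\Pi^\perp H\Pi^\perp)^{-1}\Pi^\perp\mathcal R\psi_j=O(e^{-cp^2}).
$$
Evaluating at $(X_0,Y_0)$ finishes the proof. ∎

## 4. The remaining crossings and the stability criterion

### 4.1. Expansion of the couplings

Consider an outer crossing with $p<p_0$, or the inner crossing. Let it be located at $(\sigma_*,k_1)$, and put
$$c_1=1-\Omega'(k_1),\qquad c_2=1+\Omega'(k_2).$$
Lemma 2.2 gives $c_1\ne c_2$, so we may use the coordinates
$$X=\tfrac12(c_1+c_2)(\xi-k_1)-(\sigma-\sigma_*),\qquad Y=\tfrac12(c_2-c_1)(\xi-k_1).$$

Up to quadratic terms, the two resonant symbols of $T^0$ are $2|\omega_1|(X-Y)$ and $2|\omega_2|(-X-Y)$. The other symbols stay away from zero. Choose a small window, and then take $\varepsilon$ small. By (2.2), Lemma 2.3 applies to the Schur complement $S$ of $T$, after multiplication on both sides by $\operatorname{diag}(|2\omega_j|^{-1/2})$.

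We write $b_p$, or $b_{\rm in}$, for the value of $S_{12}$ at the common zero of the diagonal entries, without this normalization.

**Proposition 4.1.** *For $\kappa<p\le\varepsilon^{-1/8}$,*
$$b_p=-\Gamma_p\hat w_p+O(\varepsilon^2p^8).\tag{4.1}$$
*In region II, let $w^\flat$ be $w$ with its harmonics $\pm1$ removed. Then*
$$b_{\rm in}-\frac{\Gamma_{\rm in}}{\Gamma_2}b_2=-\mathcal C(h,\alpha)\,\hat w_1^2+O\big(\varepsilon^3+\varepsilon|w^\flat|_{0,4}\big).\tag{4.2}$$

*Proof.* We apply (2.4) with the splitting $T=T^0+(T-T^0)$. By (2.2), we may take $\delta=C\varepsilon p^4$. The non-resonant symbols of $T^0$ are bounded away from zero uniformly in $p$. For $p\ge p_0$, this follows from $|d_j|\ge1$ and Lemma 3.1 with $w=0$.

For $w=0$, the common zero of the diagonal entries is the crossing. It is the fixed point of a uniform contraction, so it moves by $O(\delta)$. Since $S_{12}$ and its gradient are $O(\delta)$, the coupling equals $((T-T^0)e_{-p},e_0)$ at the crossing, up to $O(\delta^2)$.

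The coefficients expand as
$$J=1+2w+5w^2+O(\varepsilon^3),\qquad a=1+3w+\frac{w''}{\alpha^2}+9w^2-\frac{w'^2}{2\alpha^2}+O(\varepsilon^3).$$
The part of $((T-T^0)e_{-p},e_0)$ that is linear in $w$ is thus $-\Gamma_p\hat w_p$. This proves (4.1).

Now let $p=2$. Here the gradient of $S_{12}$ is $O(|\hat w_2|+\varepsilon^2)$. The displacement of the zero therefore contributes only to the error in (4.2). So do all quadratic terms that contain $w^\flat$.

The only remaining quadratic term that shifts the frequency by two is a multiple of $\hat w_1^2$. To compute it, substitute $w=e_1$:
$$J=1+2e_1+5e_2+\cdots,\qquad a^{-1}=1-a_1e_1+(a_1^2-a_2)e_2+\cdots.$$
The first-order entries of $T$ from $e_{-2}$ to $e_{-1}$ and from $e_{-1}$ to $e_0$ are $-M_2$ and $-M_1$. The second-order entry from $e_{-2}$ to $e_0$ is
$$(a_1^2-a_2)\omega_1\omega_2-10\sigma\omega_0+4a_1\sigma\omega_0+4\sigma^2.$$
Subtracting $M_1M_2/t(k_2+1,\sigma)$, as (2.4) requires, gives $-\Lambda$.

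At both crossings of order two, the coupling is therefore $-\Gamma\hat w_2-\Lambda\hat w_1^2$, up to the stated error. Eliminating $\hat w_2$ gives (4.2). ∎

**Remark 4.2.** All the couplings depend continuously on $(\alpha,w)$. For $\tilde b_p$, note that $\mathcal R:H^1\to L^2$ depends strongly continuously on the parameters. As $H^2\subset H^1$ is compact, $\mathcal R:H^2\to L^2$ depends on them continuously in norm.

If $w$ is even, all the couplings are real. Indeed, the map $v(x)\mapsto\overline{v(-x)}$ fixes each $e_j$, and it commutes with $T$, $U$ and $U^\sharp$ at real points.

### 4.2. Modulational stability

**Lemma 4.3.** *There is a neighborhood of $(0,0)$, independent of small $\varepsilon$, that contains no non-real root.*

*Proof.* Since $\kappa$ is not a positive integer, $t(j,0)\ne0$ for $j\ne0$. We apply (2.4) to the single mode $e_0$, with $B=T-T^0$.

At the origin $B=D(a^{-1}-1)D$. Hence $B\Pi$ and $\Pi B$ are $O(\varepsilon(|\sigma|+|\xi|))$ as maps $H^2\to L^2$. Moreover,
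$$(Be_0,e_0)=\langle a^{-1}(\xi-\sigma J)^2\rangle-(\xi-\sigma)^2.$$
It follows that
$$S(\sigma,\xi)=(\sigma-\xi)^2-\Omega(\xi)^2+O\big(\varepsilon(|\sigma|^2+\xi^2)\big).$$

Fix a small $r_1$, and let $|\xi|$ be much smaller than $r_1$. By Rouché's theorem, $S(\cdot,\xi)$ has two zeros in $|\sigma|<r_1$. Also $S(\pm r_1,\xi)>0$. If $\xi\ne0$, then $S(\xi,\xi)<0$, so both zeros are real. If $\xi=0$, there is a double zero at $\sigma=0$. ∎

### 4.3. The criterion

**Proposition 4.4.** *Let $\mathcal K\subset\mathrm{II}$, let $\varepsilon$ be small, and let $p_0\le p_1\le\varepsilon^{-1/8}$. The flow is spectrally stable if and only if*
$$b_{\rm in}=0,\qquad b_p=0\quad(2\le p\le p_1),\qquad\tilde b_p=0\quad(p>p_1).\tag{4.3}$$

*Proof.* Necessity follows from Lemma 2.3(1). Assume (4.3), and suppose that $(\sigma,\xi)$ is a non-real root with $\operatorname{Re}\sigma\ge0$.

*Case $\operatorname{Re}\sigma\ge N_1$.* By Proposition 3.2, the root lies in a half window of type (A), of some order $p$. Lemma 2.3(2) forces $p\le p_1$. Then $\operatorname{Re}\sigma\le C\varepsilon^{-1/4}$, so the root also lies in a half window of type (F), of some order $p'$.

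The values of $E$ in the two representations differ by $O(\varepsilon|\sigma|)$. Hence $|p^2-p'^2|$ is bounded by an absolute constant, and $p=p'$ because $p_0$ is large. This contradicts $b_p=0$.

*Case $0\le\operatorname{Re}\sigma\le N_1$.* Suppose that such roots exist along a sequence of flows with $\varepsilon\to0$. Take $\xi\in[0,1]$ and normalize the kernel elements in $L^2$. The roots are bounded by Lemma 2.1, and the kernel elements are bounded in $H^2$ by (2.2).

Along a subsequence, the parameters converge and the kernel elements converge in $H^1$ to some non-zero $v\in\ker T^0(\sigma_*,\xi_*)$. Then $\sigma_*$ is real and non-negative, and (2.1) gives
$$\sum_j(j+\xi_*-\sigma_*)\,|\hat v_j|^2=0.$$
So either $\sigma_*=0$ and $\xi_*\in\mathbb Z$, or both signatures occur in $v$.

The first possibility contradicts Lemma 4.3. In the second, Lemma 2.2 shows that the limit is the inner crossing or an outer crossing of some order $p$. The roots then eventually lie in the half window of that crossing. When $p\ge p_0$, this is true for both types of window, since the windows of type (A) converge to those of type (F). This contradicts (4.3) and Lemma 2.3(2). ∎

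## 5. Proof of Theorem 1.2

### 5.1. Instability

Let $\rho=\frac12\min_{\mathcal K}h$. By Lemma A.1, $|w|_{\rho,4}\le C\delta$. Put $\varepsilon=|w|_{0,4}$. It is positive, since $w=0$ would imply $Z'\equiv1$.

Suppose that the flow is stable. Then all the couplings vanish, by Lemma 2.3(1). Formula (4.1) and Lemma 2.2(3) give
$$|\hat w_p|\le C\varepsilon^2p^8\qquad\text{for }\kappa<p\le\log^2(1/\varepsilon).$$
The higher harmonics contribute at most $e^{-\rho\log^2(1/\varepsilon)}\le\varepsilon^2$ to $|w|_{0,4}$. Hence, for small $\delta$,
$$\sum_{|p|>\kappa}(1+|p|)^4|\hat w_p|\le\varepsilon^{7/4}.$$

In region I the left side equals $\varepsilon$, which is absurd. In region II we obtain $|w^\flat|_{0,4}\le\varepsilon^{7/4}$ and $|\hat w_1|\ge c\varepsilon$. Then (4.2) gives $\mathcal C(h,\alpha)=O(\varepsilon^{3/4})$. This is impossible on $\mathcal K$ for small $\delta$. ∎

### 5.2. Construction of the stable waves

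Take $\rho=h+1$. We assume $\mathcal C(h,\alpha_-)<0<\mathcal C(h,\alpha_+)$. In the opposite case, replace $b_{\rm in}$ by $-b_{\rm in}$ in the map below.

**Step 1: The unknowns.** Let $\gamma_p=-(p^2-\alpha^2)^2/(4\alpha^2)$. Consider the set
$$
\mathcal B=\big\{(\alpha,(q_p)_{p\ge2}):\ \alpha\in[\alpha_-,\alpha_+],\ q_p\in\mathbb R,\ |q_p|\le\varepsilon^{7/4}\varpi_p\big\}.
$$
It is convex, and it is compact for the norm $|\alpha|+\sum e^{(\rho+1)p}|q_p|$. On $\mathcal B$, convergence in this norm is the same as coordinatewise convergence.

With each point of $\mathcal B$ we associate the even potential
$$Q(s)=2\gamma_1\varepsilon\cos s+2\sum_{p\ge2}q_p\cos ps,\qquad|Q|_*\le C\varepsilon.$$
Lemma A.2 provides an even $w$ with Hill potential $Q$, depending continuously on the point. It satisfies
$$
|w|_{\rho,4}\le C\varepsilon,\qquad\hat w_1=\varepsilon+O(\varepsilon^2),\qquad\hat w_p=\frac{q_p}{\gamma_p}+O(\varepsilon^2),\qquad|w^\flat|_{0,4}\le C\varepsilon^{7/4}.\tag{5.1}
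$$
Thus Sections 2–4 apply, with $C\varepsilon$ in place of $\varepsilon$.

**Step 2: The fixed point.** Let $p_1=(\log(1/\varepsilon))^{2/3}$. Define a map $(\alpha,q)\mapsto(\alpha^*,q^*)$ by
$$
q_p^*=\begin{cases}q_p+\gamma_pb_p/\Gamma_p,&2\le p\le p_1,\\ q_p-\tilde b_p,&p>p_1,\end{cases}
$$
where $\alpha^*$ is the point of $[\alpha_-,\alpha_+]$ closest to $\alpha+b_{\rm in}$. By Remark 4.2, each component is real and continuous.

For $p\le p_1$, formulas (4.1) and (5.1) and Lemma 2.2(3) give
$$|q_p^*|\le C\varepsilon^2p^{12}\le\varepsilon^{7/4}\varpi_p,$$
because $p_1^{14}e^{(\rho+1)p_1}=\varepsilon^{-o(1)}$. For $p>p_1$, Proposition 3.3 gives
$$|q_p^*|\le C\varepsilon^2\varpi_p+Ce^{-cp_1^2/2}e^{-cp^2/2}\le\varepsilon^{7/4}\varpi_p,$$
because $e^{-cp_1^2/2}\le\varepsilon^2$ for small $\varepsilon$.

The map therefore sends $\mathcal B$ into itself. By Schauder's theorem it has a fixed point.

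**Step 3: Conclusion.** At the fixed point, $b_p=0$ for $2\le p\le p_1$ and $\tilde b_p=0$ for $p>p_1$. By (4.2) and (5.1),
$$b_{\rm in}=-\mathcal C(h,\alpha)\,\varepsilon^2+O(\varepsilon^{11/4}).$$
If $\alpha=\alpha_-$, this is positive and $\alpha^*>\alpha$. If $\alpha=\alpha_+$, it is negative and $\alpha^*<\alpha$. Hence $\alpha$ is an interior point. It follows that $b_{\rm in}=0$ and $\mathcal C(h,\alpha)=O(\varepsilon^{3/4})$.

It remains to produce the flow. The function
$$f=(1-3w)^{-1/3}\Big(\sqrt{1-w'^2/\alpha^2}+iw'/\alpha\Big)$$
is holomorphic in $|\operatorname{Im}\zeta|<h+1$. By (5.1) it has the expansion (1.4). Its primitive $Z$ is injective, because $\operatorname{Re}f>0$.

On the real axis, $2\alpha\operatorname{Im}f=-(|f|^{-2})'$. This gives (1.2) and shows that the period of $Z$ is real. The images of $\operatorname{Im}\zeta=0$ and $\operatorname{Im}\zeta=-h$ are thus symmetric, analytic, periodic graphs. Up to constants and errors $O(\varepsilon^{7/4})$, their heights are
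$$\frac{2\varepsilon}\alpha\cos x\qquad\text{and}\qquad-2\varepsilon\Big(\sinh h-\frac{\cosh h}\alpha\Big)\cos x.$$
Neither is flat, since $\alpha>\coth h$. By Proposition 4.4, the flow is spectrally stable. ∎

## Appendix A. Wave profiles

**Lemma A.1.** *If a steady flow satisfies $\sup|Z'-1|\le\delta$ with $\delta$ small, then $|w|_{h/2,4}\le C\delta$.*

*Proof.* We use the classical reflection argument. Let $f=Z'$, and let $y=|f|^{-2}$ on $\mathbb R$. By (1.2),
$$y'=i\alpha\Big(f-\frac1{fy}\Big).$$
For $f=1$ this equation has the solution $y=1$. Solve it along segments starting at $0$, in the rectangle $|\operatorname{Re}\zeta|<4\pi$, $-h<\operatorname{Im}\zeta\le0$. Picard iteration and Gronwall's inequality give a continuous extension of $y$ that is holomorphic in the interior and satisfies $|y-1|\le C\delta$.

By Schwarz reflection and periodicity, $y$ extends to $|\operatorname{Im}\zeta|<h$ with the same bound. Cauchy's estimates for $w=(1-y^{3/2})/3$ conclude the proof. ∎

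**Lemma A.2.** *Let $\alpha$ range over a compact subset of $(0,\infty)\setminus\mathbb N$. Every real $Q$ of mean zero with $|Q|_{\rho+1,0}$ small is the Hill potential of a real $w$ of mean zero, and*
$$\Big|w-\sum_{p\ne0}\gamma_p^{-1}\hat Q_pe_p\Big|_{\rho,4}\le C|Q|_{\rho+1,0}^2.$$
*The function $w$ depends continuously on $(\alpha,Q)$, and it is even if $Q$ is even.*

*Proof.* Let $\mathcal F(w,Q)$ be the mean-zero part of the following function of $x$:
$$m\Big(\frac1{s'}\partial_x\Big)^2m^{-1}-\frac{\alpha^2\ell^2m^4}4-Q\circ s.$$
Its vanishing says that $V-Q$ is constant, that is, that $Q$ is the Hill potential of $w$.

The first two terms are analytic in $w$ near $0$, from the norm $|\cdot|_{\rho,4}$ to the norm $|\cdot|_{\rho,0}$. The last term is analytic in $(w,Q)$, because
$$Q\circ s=\sum_n\hat Q_ne_n\,e^{in(s-x)}$$
converges normally when $|s-x|_{\rho,0}<1$.

To first order, $a/J=1+w+w''/\alpha^2$. Hence the linear part of $\mathcal F$ is
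$$-\frac1{4\alpha^2}(\partial_x^2+\alpha^2)^2w-Q.$$
The operator acting on $w$ has symbol $\gamma_p$, and it is an isomorphism since $\alpha\notin\mathbb N$. The implicit function theorem applies, and its uniqueness statement gives the symmetry. ∎

## Appendix B. The index function in deep water

Let $1<\alpha<\frac32$. As $h\to\infty$, we have $\kappa\to\alpha$ and $\Omega(k)\to\sqrt{\alpha|k|}$ uniformly. The two crossings of order two converge, by the strict monotonicity used in Lemma 2.2.

In the limit, $\omega_1=\omega_0+1$ and $\omega_2=\omega_0-1$, with the following values.

| crossing | $\omega_0$ | $\sigma$ | $\omega_0^2-\Omega(k_2+1)^2$ |
|---|---|---|---|
| outer | $\alpha/2$ | $(4-\alpha^2)/(4\alpha)$ | $-1$ |
| inner | $n:=\sqrt{\alpha-1}$ | $n(2-\alpha)/\alpha$ | $n^2-2n$ |

Put $z=1/\alpha$. Substitution in (1.6) and (1.7) gives
$$
\Gamma_2=\frac{(4-\alpha^2)^2}{4\alpha^2},\qquad
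\Lambda_2=-\Gamma_2\,\frac{1+6z^2-z^4}{4z^2},\qquad
\Gamma_{\rm in}=(2-\alpha)(2z-1)^2,
$$
$$
\Lambda_{\rm in}=(\alpha-2)\Big[-2+10z-\frac{11}2z^2+4z^3-z^4-\frac n{2-n}\big(1-16z+42z^2-12z^3+z^4\big)\Big].
$$
No denominator vanishes, so $\mathcal C(h,\alpha)\to\mathcal C_\infty(\alpha)$.

For $\alpha=\frac54$ we have $n=\frac12$, and
$$\mathcal C_\infty(\tfrac54)=\frac34\Big(\frac9{25}\cdot\frac{2769}{1600}-\frac{627}{625}\Big)=-0.285\ldots.$$
For $\alpha=\frac{13}9$ we have $n=\frac23$, and
$$\mathcal C_\infty(\tfrac{13}9)=\frac59\Big(\frac{25}{169}\cdot\frac{52067}{27378}-\frac{13363}{57122}\Big)=0.026\ldots.$$
This proves (1.9) and completes the proof of Theorem 1.1.
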